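# Finding the limit: optimal recovery of order parameters from distorted atomic images via multiscale shift-invariant encoding

Claude

*Autonomous unpublished manuscript*

An atomically resolved image combines a slowly changing unit-cell motif with lattice displacements, contrast variations, and noise. Shift-invariant variational autoencoders (shift-VAEs) can separate the motif from its position, but they carry no accuracy guarantee, and the shifts can leak into the order parameter maps. Here we treat this separation as an estimation problem with unknown, non-rigid distortions and determine its minimax error, up to constants, in every dimension and at every noise level. The error is the sum of a resolution floor and three noise terms. It is attained by an explicit multiscale encoder that needs no training, atom finding, or registration, and that can remain consistent when the shifts themselves cannot be recovered. We further prove that methods which treat patches as rigid, separately shifted copies of a motif are polynomially suboptimal at high noise, whatever the patch size and subsequent smoothing. This class includes the patch-averaged bispectrum, the multi-reference alignment likelihood, and an idealized shift-VAE. All results are theoretical.

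---

Scanning transmission electron microscopy (STEM) and scanning tunneling microscopy (STM) resolve the contents of individual unit cells, and hence give access to polarization, sublattice asymmetry, and other order parameters. These signals are small changes in the shape of a repeating motif. Drift, strain, and mis-tilt also change the image, often over shorter distances than the order parameter does.

Ziatdinov, Wong, and Kalinin addressed this problem with the shift-VAE,[1] which, like the earlier spatial-VAE,[2] gives each patch separate latent variables for position and content. They observed leakage between the two and controlled it by tuning the Kullback–Leibler (KL) weight. Later work introduced equivariant encoders[3,4] and smoothness penalties on the latent maps.[5] Another approach estimates the distortion itself, by geometric phase analysis,[6] the Lawler–Fujita algorithm,[7] or synchrosqueezed transforms.[8] These works do not determine how accurately an order parameter can be recovered.

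The strongest statistical guarantees come from multi-reference alignment (MRA), in which one fixed signal is observed under independent rigid shifts. At high noise level σ, generic signals require on the order of σ⁶ observations, and the bispectrum attains this rate.[9–12] Recent extensions cover general weak-signal latent-variable models,[13] random dilations,[14] and many copies of a signal within one image.[15,16] In an atomic image, however, the motif changes with position, no patch is exactly rigid, and neighboring shifts are related. To our knowledge, the optimal error in this setting has not been determined.

Here we find that error, construct an encoder that attains it, and show that the rigid-patch approach cannot. The encoder uses the triplet phases of crystallography[17] and frequency marching.[11] Its truncation of scales adapts estimators of quadratic and cubic integral functionals.[18–20] The lower bounds use moment matching,[9,21] which has also been applied to other smooth targets with rough nuisance functions.[22] The new contributions are the rate, the separation from rigid-patch methods, and the construction of continuous random distortions that hide a smooth order parameter while matching two image moments exactly.

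We first specify the model. Lengths are measured in unit cells, so the lattice is $\mathbb Z^d$, and vectors carry the maximum norm. Let $K$ be a finite ordered set of nonzero integer vectors, no two opposite. It begins with $e_1,\dots,e_d$ and has at least one further element. Each further element has the form $k'+k''$, where $k'$ and $k''$ are earlier elements or their negatives. For example, $\pm K$ can be the first Bragg shell of graphene or a square block of reflections. We observe

$$dY=f(x)\,dx+\sigma\,dW,\qquad f=b+\sum_{k\in\pm K}a_k\,e^{2\pi ik\cdot x},\qquad a_k=\rho_k\,e^{i\theta_k-2\pi ik\cdot u}.\tag{1}$$

Here $dW$ is white noise on $\mathbb R^d$, $b(x)$ is a background, and $u(x)$ is a displacement field. The fields $\rho_k=\rho_{-k}$ are local Bragg amplitudes, and $\theta_k=-\theta_{-k}$ are structural phases. All of these fields are unknown.

Write $g\in\mathcal H(\alpha,\ell)$ if $|g(x)-g(y)|\le(|x-y|/\ell)^\alpha$ whenever $|x-y|\le\ell$. For $0<\alpha\le\beta\le1$ and $1\le\ell\le L$, the class $\mathcal F$ is defined by

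$$1\le\rho_k\le3,\qquad |b|\le1,\qquad u,\ b,\ \rho_k\in\mathcal H(\alpha,\ell),\qquad \theta_k\in\mathcal H(\beta,L).$$

Thus $\ell$ is the coherence length of the distortions and $L$ is that of the order parameter. The total displacement is unrestricted. Note that $\mathcal H(\beta,L)\subset\mathcal H(\alpha,\ell)$.

Phases are meaningful only up to a shift, so we measure their error by

$$\Delta(\theta,\theta')=\min_{s}\max_{k\in K}\big|e^{i\theta_k}-e^{i(\theta'_k-2\pi k\cdot s)}\big|.$$

For order parameters carried by the amplitudes, we use the subclass $\mathcal G\subset\mathcal F$ in which also $\rho_k\in\mathcal H(\beta,L)$. We estimate at the origin, which is an arbitrary point of the image. Estimators may be randomized and may use $\sigma,\ell,L,\alpha,\beta$. Constants $c,C$, and those implicit in $\asymp$, depend only on $d,K,\alpha,\beta$.

A one-dimensional example shows the difficulty. Take $K=\{1,2\}$ and $\theta=0$, so that the motif is centrosymmetric. On a patch of length $w$, put $\zeta=\sin(2\pi x/w)$, $u=-t\zeta/2\pi$, $\rho_1=2$, and $\rho_2=2(1+t\zeta)$. The patch average of $a_1$ is real, whereas that of $a_2$ has argument $t^2+O(t^3)$. A rigid description therefore reports a polar motif that does not exist. Smaller patches reduce this artifact but amplify the noise.

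To state the best possible compromise, define $\delta_0=\ell^{-\alpha}$ and

$$\delta_p=\left(\frac{\sigma^{2p}}{\ell^{(p-1)d}L^d}\right)^{1/\nu_p},\qquad \nu_p=2+\frac d\beta+\frac{(p-1)d}{p\alpha},\qquad p=1,2,3.\tag{2}$$

**Theorem 1.** *For all $\sigma>0$ and $1\le\ell\le L$,*

$$\inf_{\hat\theta}\sup_{\mathcal F}\ \mathbb E\,\Delta(\hat\theta,\theta(0))\asymp\min\{1,\ \delta_0+\delta_1+\delta_2+\delta_3\},$$

$$\inf_{\hat\rho}\sup_{\mathcal G}\ \mathbb E\max_k|\hat\rho_k-\rho_k(0)|\asymp\min\{1,\ \delta_0+\delta_1+\delta_2\}.$$

Both directions of the proof use the following quantities, defined for a target accuracy $\delta\in(0,1]$:

$$h=L\delta^{1/\beta},\qquad r_p=\ell\delta^{1/(p\alpha)},\qquad V_p=\frac{\sigma^{2p}}{r_p^{(p-1)d}h^d}=\delta^2\left(\frac{\delta_p}{\delta}\right)^{\nu_p}.\tag{3}$$

We begin with the encoder. Set $\delta=\max_{0\le p\le3}\delta_p$. We may assume $\delta\le1$, since $\Delta\le2$. Then $V_p\le\delta^2$, and $\delta\ge\delta_0$ gives $h\ge1$ and $1\le r_2\le r_3\le\ell$.

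Let $Q$ be the cube centered at the origin whose side $\bar h$ is the largest power of two not exceeding $h$. Write $\langle\cdot\rangle$ for the average over $Q$. For $s\ge1$, let $P_s$ average over the dyadic subcubes of $Q$ whose side is the largest power of two not exceeding $\min(s,\bar h)$.

We split the noise in the standard way.[23] Draw independent white noises $dB_1,dB_2,dB_3$ with average $d\bar B$, and put $dY_i=dY+\sqrt3\sigma(dB_i-d\bar B)$. Computing covariances shows that these are three independent images of $f$ with noise level $\sqrt3\sigma$. For reflections with $k_1+k_2+k_3=0$, form the cellwise Bragg coefficients

$$X_i=P_1\big(e^{-2\pi ik_i\cdot x}dY_i\big)=A_i+Z_i,\qquad A_i=\mathbb EX_i.$$

Let $m_j=2^{-j}\ell$, and let $J\ge0$ be the largest integer with $m_J\ge r_3$. For $0\le j\le J$, put

$$s_j=r_2\,2^{\,j/2-\min(j,J-j)/4}.$$

Since $2^J\le\delta^{-1/(3\alpha)}$, these scales satisfy

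$$r_2\le s_j\le r_3\le m_J,\qquad m_js_j\ge r_3^2\,2^{(J-j)/4}.\tag{4}$$

Define the orthogonal projections $P=P_{m_J}$, $\Pi_0=P_{m_0}$, $\Pi_j=P_{m_j}-P_{m_{j-1}}$ for $j\ge1$, and $\Gamma_j=P_{s_j}-P$. The latent variable of the triplet is

$$T(X)=\langle PX_1\,PX_2\,PX_3\rangle+\sum_{\rm cyc}\sum_{j=0}^J\langle\Pi_jX_1\,\Gamma_jX_2\,\Gamma_jX_3\rangle,\tag{5}$$

where the outer sum runs over cyclic permutations of the indices. The first term is the usual patch-averaged bispectrum. The others correct for distortion within the patches by pairing two finely resolved reflections with one coarsely resolved reflection.

The decoder sets $\hat\theta_{e_i}=0$ and proceeds through $K$. For $k=k'+k''$, it evaluates (5) on $(k,-k',-k'')$ and sets $\hat\theta_k=\hat\theta_{k'}+\hat\theta_{k''}+\arg T$, with $\arg0=0$.

If all fields are constant on $Q$, a shift multiplies the $A_i$ by three phases whose product is one, and the $Z_i$ are independent circular Gaussians. The law of $T$ is then exactly independent of the offset. Thus a perfect lattice produces no moiré pattern in the expected latent map.

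*Proof of the upper bounds.* Each $a_k$ is bounded and has increments at most $C(|x-y|/\ell)^\alpha$. Nonzero lattice harmonics integrate to zero over a unit cell. Freezing $b$ and the $a_k$ on each cell therefore gives

$$\|A_i-a_{k_i}\|_\infty\le C\ell^{-\alpha},\qquad\|A_i-P_sA_i\|_\infty\le C(s/\ell)^\alpha\quad(s\ge1).\tag{6}$$

In particular, $\Pi_jA_i$ and $\Gamma_jA_i$ are bounded by $C2^{-j\alpha}$.

For the bias, expand $\langle A_1A_2A_3\rangle$ using $I=P+(I-P)$. Terms with exactly one factor $I-P$ vanish. In those with two such factors, substitute $P=\sum_j\Pi_j$ and $I-P=\Gamma_j+(I-P_{s_j})$. The cross terms vanish because $\Pi_jA_1\,\Gamma_jA_2$ is constant on the cubes of $P_{s_j}$. Hence

$$\langle A_1A_2A_3\rangle-T(A)=\Big\langle\prod_{i=1}^3(I-P)A_i\Big\rangle+\sum_{\rm cyc}\sum_j\big\langle\Pi_jA_1\,(I-P_{s_j})A_2\,(I-P_{s_j})A_3\big\rangle.$$

By (6) and $m_J<2r_3$, the first term is at most $C\delta$ in modulus. The $j$th term is at most

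$$C2^{-j\alpha}(s_j/\ell)^{2\alpha}=C\delta\,2^{-\alpha\min(j,J-j)/2},$$

and these bounds sum to at most $C\delta$.

For the noise, the values of $Z_i$ on distinct cells are independent, with variance $3\sigma^2$. For any of our projections $\Pi$ and any function $\varphi$ independent of $Z_i$, it follows that

$$\mathbb E|\langle\varphi\,\Pi Z_i\rangle|^2\le3\sigma^2\bar h^{-d}\,\mathbb E\langle|\varphi|^2\rangle\le CV_1\,\mathbb E\langle|\varphi|^2\rangle.\tag{7}$$

Pointwise, we also have

$$\mathbb E|\Pi_jX_i|^2\le C(4^{-j\alpha}+\sigma^2m_j^{-d}),\qquad\mathbb E|\Gamma_jX_i|^2\le C(4^{-j\alpha}+\sigma^2s_j^{-d}).$$

These bounds remain valid for scales larger than the window. Indeed, $\Gamma_j=0$ if $s_j\ge\bar h$, and $\Pi_j=0$ if $j\ge1$ and $m_j\ge\bar h$. For $\Pi_0$ we use $\sigma^2\bar h^{-d}\le CV_1\le C$.

In the $j$th term of (5), replace $A$ by $X$ one factor at a time, starting with the $\Pi_j$ factor. By independence, (7), and (4), each of the three increments has second moment at most

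$$CV_1(4^{-j\alpha}+\sigma^2m_j^{-d})(4^{-j\alpha}+\sigma^2s_j^{-d})\le C\big[4^{-j\alpha}(V_1+V_2)+2^{-(J-j)d/4}V_3\big].$$

The square roots sum over $j$ to at most $C\delta$. The same argument bounds the variance of the first term of (5) by $CV_1(1+\sigma^2r_3^{-d})^2\le C(V_1+V_3)$. Together with the bias bound and (6), this gives

$$\mathbb E\,|T(X)-\langle a_{k_1}a_{k_2}a_{k_3}\rangle|\le C\delta.$$

The displacement cancels pointwise in this product, which equals $\rho_{k_1}\rho_{k_2}\rho_{k_3}e^{i\Theta}$ with $\Theta=\theta_{k_1}+\theta_{k_2}+\theta_{k_3}$. On $Q$ we have $|\Theta-\Theta(0)|\le3\delta$. The average is therefore $\mu e^{i\Theta(0)}+O(\delta)$ for a real $\mu\ge1$, and

$$\mathbb E|e^{i\arg T}-e^{i\Theta(0)}|\le2\,\mathbb E|T-\mu e^{i\Theta(0)}|\le C\delta.$$

Choose the shift that makes the true phases at $e_1,\dots,e_d$ zero. At each decoding step, the error is at most the sum of two earlier errors and one triplet error. Induction over the fixed set $K$ proves the phase bound.

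For amplitudes, set $\delta=\max_{0\le p\le2}\delta_p$, and again assume $\delta\le1$. Form $X_1,X_2$ at the reflections $k,-k$, and let $T_2=\langle P_{r_2}X_1\,P_{r_2}X_2\rangle$. Orthogonality and (6) give

$$\mathbb ET_2=\langle|A_1|^2\rangle-\langle|A_1-P_{r_2}A_1|^2\rangle=\rho_k(0)^2+O(\delta).$$

By (7), its variance is at most $C(V_1+V_2)$. Since $\rho_k\ge1$, the estimator $\hat\rho_k=|T_2|^{1/2}$ has expected error at most $C\delta$. ∎

We next show that no architecture or training procedure can improve these rates. We use Le Cam's bound:[21] if two priors have fixed targets at distance $D$, and their image laws are within total variation distance $1/2$, then every estimator has worst-case risk at least $D/4$. We also need a known comparison of Gaussian mixtures,[9] whose short proof is included.

**Lemma 1.** *Let $\xi,\xi'$ be mean-zero random vectors with squared Euclidean norms at most $\lambda\le1$, and let $g$ be an independent standard Gaussian vector. Then*

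$$\mathrm{KL}(\xi+g\,\|\,\xi'+g)\le e^{1/2}\sum_{n\ge2}\frac{\|\mathbb E\xi^{\otimes n}-\mathbb E\xi'^{\otimes n}\|^2}{n!}.\tag{8}$$

*This is at most $C\lambda^2$, and at most $C\lambda^3$ if the second moments agree.*

*Proof.* The density of $\xi+g$ relative to $g$ is $R(y)=\mathbb Ee^{\xi\cdot y-\|\xi\|^2/2}$. Define $R'$ similarly. Jensen's inequality gives $R'\ge e^{-1/2}$, so $\mathrm{KL}\le\chi^2\le e^{1/2}\mathbb E(R(g)-R'(g))^2$. For independent copies, $\mathbb E[R(g)R'(g)]=\mathbb Ee^{\xi\cdot\xi'}$, and the two squares satisfy analogous identities. Expanding the exponentials gives (8). ∎

Independent distortions on disjoint tiles do not directly give the required priors. A continuous distortion of that kind is deterministic on the tile boundaries, where the mean image exposes the order parameter. We therefore superpose several layers of tiles, so that their effects add up to a smooth field exactly.

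**Lemma 2.** *Let $r\le h$, $\psi(x)=(1-|x|/h)_+$, and $t(x)=\varepsilon\psi(x)$. There are $2^{2^d}-1$ functions $t_S$ and signs $\eta_S$ with the following properties. Each $t_S$ satisfies $0\le t_S\le t$, is $3\varepsilon/r$-Lipschitz, and vanishes on the boundaries of a tiling by cubes of side $2r$. For every function $D$,*

$$\sum_S\eta_SD(t_S(x))=D(t(x)).\tag{9}$$

*Proof.* Put $\chi(y)=\min\{1,2\,\mathrm{dist}(y,2\mathbb Z+1)\}$. For $\omega\in\{0,1\}^d$, let $\phi_\omega(x)=\min_i\chi(x_i/r-\omega_i)$. Each $\phi_\omega$ is $2/r$-Lipschitz and vanishes on the boundaries of such a tiling, and $\max_\omega\phi_\omega=1$.

For nonempty $S\subset\{0,1\}^d$, take $t_S=t\min_{\omega\in S}\phi_\omega$ and $\eta_S=(-1)^{|S|+1}$. At a fixed $x$, list the $\omega$ in nonincreasing order of $\phi_\omega(x)$. The sets whose last element is the $i$th share the same value of $t_S(x)$. Their signs sum to one for $i=1$ and to zero otherwise, which proves (9). ∎

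*Proof of the lower bounds.* From now on, $k_1$ is the first element of $K$ after the basis, and $k_2,k_3\in\{\pm e_i\}$ complete its triplet. The change in $e^{i\Theta}$ between two motifs is at most $3\Delta$, so it suffices to separate $\Theta(0)$. The reference parameters are $\rho_k=2$ and $\theta=u=b=0$. In the constructions, $c$ is a small constant chosen last, and $C$ does not depend on it.

For the floor $\delta_0$, change $\theta_{k_1}$ or $\rho_{k_1}$ by the constant $c\ell^{-\alpha}$. The change in $f$ has supremum and Lipschitz constant at most $Cc\ell^{-\alpha}$. Its negative is therefore an admissible background, and the two parameter sets then give identical images.

For the other terms, put $\delta=\min\{1,\max_{p\ge1}\delta_p\}$, where $p\le3$ for phases and $p\le2$ for amplitudes. Let $p\ge1$ be the smallest index with $\delta_p\ge\delta$, so that $V_p\ge\delta^2$.

If $p=1$, add $c\delta\psi$ to $\theta_{k_1}$ or $\rho_{k_1}$. This change is admissible, and its KL divergence is at most $Cc^2\delta^2/V_1\le Cc^2$. Pinsker's inequality and Le Cam's bound finish this case.

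If $p\ge2$, write $r=r_p$. Then $V_1<\delta^2\le V_p=V_1(\sigma^2/r^d)^{p-1}$, and hence

$$r^d<\sigma^2=V_1h^d<h^d.\tag{10}$$

We apply Lemma 2 with $\varepsilon=c\delta^{1/p}=c(r/\ell)^\alpha$. Fix a vector $v$ such that $\kappa_k=k\cdot v$ is nonzero for $k_1,k_2,k_3$.

Consider phases first. Let $z$ equal $2$ with probability $1/3$ and $-1$ otherwise, so that $\mathbb Ez=0$ and $\mathbb Ez^2=\mathbb Ez^3=2$. For a small scalar $t$, we construct factors $F_k(t,z)$, analytic in $t$, such that

$$F_k(0,z)=1,\qquad F_{-k}=\overline{F_k},\qquad\mathbb EF_k=1,\qquad\arg F_k=\kappa_ktz-D_k(t),\tag{11}$$

where $D_k$ is deterministic.

For $p=2$, let $\gamma_k$ be one for $k=\pm k_1$ and zero otherwise. Take $F_k$ to be $(1+\gamma_ktz)e^{i\kappa_ktz}$ divided by its mean. Then $D_k(t)=2\gamma_k\kappa_kt^2+O(t^3)$.

For $p=3$, the implicit function theorem gives an analytic $D_k$ with $D_k(0)=0$ and $\mathbb E\tan(\kappa_ktz-D_k(t))=0$. Expanding the tangent gives $D_k(t)=\frac23\kappa_k^3t^3+O(t^4)$. Take

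$$F_k=1+i\tan(\kappa_ktz-D_k(t)),\qquad\text{so that}\qquad\overline{F_k}-1=-(F_k-1).\tag{12}$$

In both cases $|D_k'(t)|\le Ct^{p-1}$. The leading term of $D_{k_1}+D_{k_2}+D_{k_3}$ is $2\kappa_{k_1}t^2$ for $p=2$ and $2\kappa_{k_1}\kappa_{k_2}\kappa_{k_3}t^3$ for $p=3$. Both are nonzero.

Assign an independent copy of $z$ to each tile of each layer $S$, and call the resulting field $z_S(x)$. The first prior has $b=0$ and

$$a_k=2\prod_{\eta_S=1}F_k(t_S,z_S)\prod_{\eta_S=-1}\overline{F_k(t_S,z_S)}.$$

The second prior conjugates every factor. By (9) and (11), both have the form (1), with

$$\theta_k=\mp D_k(t(x)),\qquad u=\mp\frac v{2\pi}\sum_S\eta_St_Sz_S,\qquad\rho_k=2\prod_S|F_k(t_S,z_S)|.$$

Because $t_S$ vanishes on its tile boundaries, $u$ and $\rho_k-2$ are continuous. They are bounded by $C\varepsilon$, and their increments are at most

$$C\varepsilon\min(1,|x-y|/r)\le Cc(|x-y|/\ell)^\alpha.$$

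The increments of $\theta_k$ are at most $C\varepsilon^p\min(1,|x-y|/h)\le Cc^p(|x-y|/L)^\beta$. Both priors are thus supported on $\mathcal F$. Their values of $\Theta(0)$ are deterministic and differ by an amount comparable to $c^p\delta$.

To compare the image laws, we conjugate one layer at a time. The intermediate images need not belong to $\mathcal F$. Condition on all layers other than $S$. Before and after the step, the image equals the same fixed function plus, respectively,

$$\sum_kU_k(F_k-1)e^{2\pi ik\cdot x}\qquad\text{or}\qquad\sum_kU_k(\overline{F_k}-1)e^{2\pi ik\cdot x},$$

where $U_k$ is the bounded product of the remaining factors. These real functions have mean zero and are independent across the tiles of $S$. For $p=3$, equation (12) makes them negatives of each other, so their second moments also agree.

At most $N\le C(h/r)^d$ tiles contribute. On each, the squared $L^2$ norm divided by $\sigma^2$ is at most $\lambda=C\varepsilon^2r^d/\sigma^2$, and $\lambda\le1$ by (10). The functions take finitely many values, so Lemma 1 applies on their span. Summing over tiles bounds the conditional KL divergence by

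$$CN\lambda^p\le Cc^{2p}\delta^2/V_p\le Cc^{2p}.$$

By Pinsker's inequality and convexity, each step changes the unconditional law by at most $Cc^p$ in total variation. The number of steps depends only on $d$. For small $c$, Le Cam's bound proves the phase claim.

For amplitudes with $p=2$, let the $z_S$ be uniform signs instead, and compare

$$a_k=2\prod_{\eta_S=-1}e^{i\kappa_kt_Sz_S}\qquad\text{with}\qquad a_k=\frac2{\cos(\kappa_kt(x))}\prod_{\eta_S=1}e^{i\kappa_kt_Sz_S}.$$

The same increment bounds place both in $\mathcal G$, and their values of $\rho_{k_1}(0)$ differ by an amount comparable to $c^2\delta$. Replace the random factors, one layer at a time, by their means $\cos(\kappa_kt_S)$. Each step preserves conditional means, so it costs at most $Cc^2$ in total variation. By (9) with $D(t)=\log\cos(\kappa_kt)$, both sequences end at the same image. This completes the proof of Theorem 1. ∎

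We now compare the encoder with the rigid-patch approach. Partition space into cubes $R$ of integer side $w$, and form the Bragg coefficients $y_{R,k}=w^{-d}\int_Re^{-2\pi ik\cdot x}dY$ for $k\in K$. These are sufficient for the motif and its shift if each patch is an undistorted periodic pattern.

A *rigid-patch method* is any function of all these coefficients that is unchanged by $y_{R,k}\mapsto e^{-2\pi ik\cdot s_R}y_{R,k}$, with a separate shift $s_R$ for each patch. It may pool patches, use their positions, and be trained on the image itself. The class includes local bispectrum averages and MRA likelihoods with uniform shifts, computed from these coefficients. It also includes a shift-VAE on these coefficients with exactly leak-free content variables, followed by any spatial regularization.

**Theorem 2.** *Every rigid-patch method with patch side $w$ has worst-case phase risk over $\mathcal F$ at least*

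$$c\min\Big\{1,\ (w/\ell)^{2\alpha}+\big(\sigma^6w^{-2d}L^{-d}\big)^{1/\nu_1}\Big\}.\tag{13}$$

*Consequently, for every $w$, its risk is at least $c\min\{1,\delta_*\}$, where*

$$\delta_*=\big(\sigma^6\ell^{-2d}L^{-d}\big)^{1/\nu_*}=\delta_3^{\,\nu_3/\nu_*},\qquad\nu_*=2+\frac d\beta+\frac d\alpha>\nu_3.$$

*Proof.* We first remove cross-talk between reflections. Suppose the $a_k$ oscillate by at most $Cc\ell^{-\alpha}$ on each unit cell. With $b=0$, the Bragg coefficients of a cell then differ from the cell averages of the $a_k$ by at most $Cc\ell^{-\alpha}$.

The Gram matrix of the harmonics in $\pm K$, with weight $\prod_i\sin^2(\pi x_i)$ in cell coordinates, is positive definite. This weight times a real trigonometric polynomial with coefficients $O(c\ell^{-\alpha})$ therefore cancels the differences exactly. The corrections vanish on cell boundaries and join into an admissible background. We may thus arrange that $\mathbb Ey_{R,k}$ equals the average of $a_k$ over $R$.

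For the first term of (13), let $r=w/\lceil w/\ell\rceil$, $t=c(r/\ell)^\alpha$, and $\zeta=\sin(2\pi x_1/r)$. Take

$$a_k=2(1+\gamma_kt\zeta)e^{i\kappa_kt\zeta}/\mu_k,$$

where the constant $\mu_k$ makes the average over a period equal to $2$. These parameters are admissible. Since $w/r$ is an integer, the coefficients $y$ have exactly the reference law. However, $\Theta=-\kappa_{k_1}t^2/2+O(t^3)$ and $r\asymp\min(w,\ell)$, which proves the first term.

For the second term, set $\delta=\min\{1,(\sigma^6w^{-2d}L^{-d})^{1/\nu_1}\}$, so that $\sigma^6w^{-2d}h^{-d}\ge\delta^2$. If $w>h$, then $V_1^3\ge\delta^2$. Hence $\delta_1\ge\delta$, and Theorem 1 applies.

Otherwise, compare $\theta_{k_1}=\pm c\delta\psi$. The mean coefficient vectors are complex conjugates. They differ by at most $Cc\delta$, and only on at most $C(h/w)^d$ patches. Apply independent uniform shifts to the patches, which leaves the output of the method unchanged. The noise is circular Gaussian and keeps its law. The two signals now have zero means and equal second moments, because their coefficients have equal moduli.

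After normalizing the noise, their squared norms are at most $\lambda=Cw^d/\sigma^2$. Coupling the shifts bounds the difference of their $n$th moments by $Cnc\delta\lambda^{n/2}$. For $\lambda\le1$, equation (8) gives a divergence per patch of at most $Cc^2\delta^2\lambda^3$. For $\lambda>1$, convexity gives $Cc^2\delta^2\lambda\le Cc^2\delta^2\lambda^3$. The total is at most $Cc^2\delta^2h^dw^{2d}/\sigma^6\le Cc^2$, which proves (13).

Finally, if $(w/\ell)^{2\alpha}\le\delta_*$, then $\sigma^6w^{-2d}L^{-d}\ge\delta_*^{\nu_*-d/\alpha}=\delta_*^{\nu_1}$. One of the two terms in (13) is therefore at least $\delta_*$. ∎

Table 1 specializes these results to two-dimensional images with bounded strain.

**Table 1.** Optimal phase error for $d=2$ and $\alpha=\beta=1$, with $\tau=\sigma/\ell$ and $\Lambda=L/\ell$. The floor $1/\ell$ is to be added in each row.

| Noise range | Dominant term | Optimal error |
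|---|---|---|
| $\tau\le\Lambda^{-1/3}$ | $\delta_1$ | $(\tau/\Lambda)^{1/2}$ |
| $\Lambda^{-1/3}\le\tau\le\Lambda^{-1/13}$ | $\delta_2$ | $(\tau^2/\Lambda)^{2/5}$ |
| $\Lambda^{-1/13}\le\tau\le\Lambda^{1/3}$ | $\delta_3$ | $(\tau^3/\Lambda)^{3/8}$ |
| $\tau\ge\Lambda^{1/3}$ | saturated | $1$ |

For example, take $\sigma=\ell$ and $L=\ell^2$. The multiscale encoder has error $O(\ell^{-3/8})$. Every rigid-patch method has error at least $c\ell^{-1/3}$. With patches of a fixed few unit cells, the size used in Ref. [1], the error of a rigid-patch method does not tend to zero at all.

The encoder also works beyond the limit of registration. If $\sigma^2\ge\ell^d$, the displacements $u=0$ and $u=c(1-|x|/\ell)_+e_1$ give laws with divergence at most $Cc^2$. The local shift then cannot be estimated consistently, even when the motif is known. By Theorem 1, the order parameter error still tends to zero in this regime as $\ell\to\infty$, provided $\sigma^2=o\big((\ell^2L)^{d/3}\big)$.

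So far the lattice has been given. We finally show that a rough initial value suffices.

**Proposition 1.** *Suppose the image is $f(Mx)$ plus white noise of level $\sigma$, where the matrix $M$ is unknown and $|M^{\mathsf T}k-k|\le1/(8d)$ for $k\in K$. Let $\delta\le1$ be either rate in Theorem 1. The corresponding target can be estimated with risk at most $C(\delta+\ell^de^{-c/\delta^2})$.*

*Proof.* We may assume that $\ell$ is large and $\delta<1$, since otherwise the claim is trivial. Split the image into two independent copies. In the first, take $N\asymp(L/m)^d$ disjoint cubes of side $m=c_1\ell$, and let $I(q)$ be the average over these cubes of $|m^{-d}\int e^{-2\pi iq\cdot x}dY|^2$. Estimate $q_i=M^{\mathsf T}e_i$ by maximizing $I$ on a grid of spacing $c_2/m$ in $|q-e_i|\le1/4$.

On each cube the envelopes vary by at most $Cc_1^\alpha$. The cube average of $e^{2\pi iq\cdot x}$ has modulus at most $1/(\pi m|q|)$. All other reflections, and the zero frequency, lie at distance at least $1/2$ from the search region. For small $c_1,c_2$ and large $\ell$, each noiseless coefficient therefore has modulus at least $3/4$ at the grid point nearest $q_i$, and at most $1/4$ wherever $|q-q_i|\ge10/m$.

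Noise adds a constant independent of $q$ to $\mathbb EI(q)$. The fluctuation of $I(q)$ has a linear and a quadratic part in the noise. The Gaussian tail bound and Bernstein's inequality, respectively, give

$$\Pr\{|I(q)-\mathbb EI(q)|\ge1/5\}\le C\exp\big[-c\min(L^d/\sigma^2,\ L^d\ell^d/\sigma^4)\big]\le Ce^{-c/\delta^2}.$$

A union bound over $C\ell^d$ grid points yields $\|\hat M-M\|\le C/\ell$, except with probability $C\ell^de^{-c/\delta^2}$.

On this event, express the second copy in the coordinates $y=\hat Mx$. It has the form (1) with displacement $u(M\hat M^{-1}y)+(I-M\hat M^{-1})y$. The noise level and all increment bounds change only by constant factors, so the upper-bound proof applies. Off this event the loss is bounded, once $\hat\rho_k$ is clipped to $[1,3]$. ∎

In summary, the separation of motif from shift that the shift-VAE performs empirically has a sharp accuracy limit under model (1). An explicit multiscale encoder reaches this limit. Rigid-patch methods miss it by a polynomial factor whenever the cubic term dominates and tends to zero.

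The scope of these results is set by the model. It assumes Gaussian noise, one lattice per window, finitely many nonvanishing reflections, and known smoothness parameters, and it excludes dislocation cores and abrupt domain walls. The phase lower bounds use rough contrast variations, so faster rates may be possible under steadier imaging conditions. Theorem 2 does not cover overlapping patches or networks that learn non-rigid structure within a patch, although Theorem 1 bounds these as well. The constants have not been optimized, and performance on experimental images remains to be tested. A natural next step is to use the variables (5) as inputs to a generative model, combining their guarantees with the unsupervised discovery of structural classes.
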